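\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,enumerate,mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vv}{\mathbf{v}}

\title[Covers and the stopping redundancy of MDS codes]{On covers of the relation space and\\ the stopping redundancy of MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


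\begin{document}

\begin{abstract}
The stopping redundancy of a linear code is the least number of parity checks with which iterative decoding corrects every pattern of fewer erasures than the minimum distance. Schwartz and Vardy conjectured that for an MDS code this number depends only on the length and the dimension. We prove their conjecture, in the sharper form proposed by Han and Siegel. The proof uses covers of the relation space of a hyperplane arrangement. It shows, more generally, that the least number of relations defining the Orlik--Terao ideal up to radical is determined by the matroid. We also prove that an MDS code of fixed dimension $k\geq2$ and large length $n$ has stopping redundancy exactly $\lceil\frac{2}{2k+1}\binom nk\rceil$, and we give an asymptotic formula, uniform in $k$, in terms of Tur\'an numbers.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{stopping set} of a parity-check matrix is a set of columns on which no row has exactly one nonzero entry. Iterative decoding of erasures fails precisely when the erased positions contain a nonempty stopping set \cite{DPTRU}. Small stopping sets can be destroyed by adding redundant rows. Schwartz and Vardy \cite{SV} defined the \emph{stopping redundancy} $\rho(\C)$ of a code $\C$ of minimum distance $d$ as the least number of rows in a parity-check matrix with no nonempty stopping set of size less than $d$. They conjectured that all maximum distance separable (MDS) codes of given length $n$ and dimension $k$ have the same stopping redundancy. The difficulty is that these parameters do not determine which supports the rows can have. For instance, the dual of the ternary $[4,2,3]$ code has no word of weight $4$, while the dual of a $[4,2,3]$ code over a larger field does.

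Han and Siegel \cite{HS} observed that if only rows of minimum weight are allowed, then the optimum is a purely combinatorial quantity, the \emph{single-exclusion number} $S(n,d-2)$. They proved that
\[
T(n,d-1,d-2)\leq\rho(\C)\leq S(n,d-2),
\]
where $T$ denotes the Tur\'an number, and conjectured that the second inequality is always an equality \cite[Conjecture 12]{HS}. Han, Siegel and Roth \cite{HSR} confirmed the Schwartz--Vardy conjecture for $d\leq5$. They also confirmed it asymptotically when $d=o(\sqrt n)$, and when $k=o(\sqrt n)$ and $k\to\infty$, by showing that the two bounds approach each other. Single-exclusion numbers occur under other names as well. They count circuits in tropical bases of uniform matroids \cite{YY}, and in the circuit representations of Horn functions studied by B\'erczi, Boros and Makino \cite{BBM}. The latter paper bounds them below by $\binom nk/(k+\frac12)$ for $d\geq3$ and above by twice the Tur\'an number, and shows that the lower bound is asymptotically sharp for $k=2$.

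Our starting point is the work of Le and Mohammadi \cite{LM} on hyperplane arrangements. They attached to a set $\R$ of linear relations a subideal of the Orlik--Terao ideal, and showed that its minimal primes are indexed by certain sets of hyperplanes, the \emph{$\R$-covers}. These are the stopping sets of the matrix with rows $\R$. From this point of view, the stopping redundancy of an MDS code is the number of relations needed to remove every cover that gives an unwanted component. This question makes sense for any arrangement. In Section 3 we show that a single circuit removes all the unwanted covers for which a given relation is responsible (Lemma \ref{lm32}). Consequently the optimum depends only on the matroid (Theorem \ref{th31}), and the conjectures of Schwartz--Vardy and Han--Siegel hold for all parameters and over every field (Corollary \ref{co33}).

The remaining sections concern the value of $\rho(\C)$. In Section 4 we show that it exceeds the Tur\'an number by a factor of at most $1+O(\log k/k)$, whatever the length (Theorem \ref{th41}).

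In Section 5 we prove that $\rho(\C)=\lceil\frac{2}{2k+1}\binom nk\rceil$ for every fixed $k\geq2$ and all large $n$ (Theorem \ref{th51}). This step relies on a decomposition theorem of Keevash. Together the two results give an asymptotic formula valid in the whole range $2\leq k\leq n-2$ (Corollary \ref{co54}). The exact value for fixed $d$ is left as a question (Question \ref{qu55}).

We fix the following notation. Let $K$ be a field and $[n]=\{1,\ldots,n\}$. Let $\C\subseteq K^n$ be a linear code of dimension $k$, where $1\leq k<n$, and of minimum distance $d$. The coordinate functions restrict to linear forms $\alpha_1,\ldots,\alpha_n$ on $\C$, which we assume to be nonzero. Their kernels form an arrangement $\A$ of rank $k$, possibly with repeated hyperplanes. Every essential central arrangement with dependent forms arises in this way.

\section{Background}

This section collects the facts about covers that we need, translates them into the language of codes, and states the decomposition theorem used in Section 5.

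\subsection{Relations and covers}

The \emph{relation space} of $\A$ is the dual code
\[
F=\C^\perp=\Big\{(a_1,\ldots,a_n)\in K^n\ \Big|\ \sum_i a_i\alpha_i=0\Big\}.
\]
Its elements are called \emph{relations}, and $\supp(r)$ is the set of nonzero coordinates of $r$. The minimal supports of nonzero relations are the \emph{circuits}. For each circuit $C$ we fix a relation $r_C$ with support $C$. If $i\in\supp(r)$, then some circuit $C$ satisfies $i\in C\subseteq\supp(r)$: add $i$ to a minimal subset of $\supp(r)-i$ whose forms span $\alpha_i$. A set $Y\subseteq[n]$ is a \emph{flat} if no $\alpha_i$ with $i\notin Y$ lies in the span of the forms indexed by $Y$.

\begin{definition}
Let $\R\subseteq F$. Following \cite{LM}, a set $\Gamma\subseteq[n]$ is an \emph{$\R$-cover} if $|\Gamma\cap\supp(r)|\neq1$ for every $r\in\R$. The set of $\R$-covers is denoted by $\co(\R)$; it always contains $\co(F)$. We call $\R$ \emph{complete} if $\co(\R)=\co(F)$.
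\end{definition}

The set of all relations $r_C$ is complete, so finite complete sets exist. Let $\tau(\A)$ be the least size of a complete set.

A union of $\R$-covers is again an $\R$-cover, as is well known for stopping sets \cite{DPTRU}. Call a set \emph{closed} if its complement is an $\R$-cover. Then every $Y\subseteq[n]$ lies in a smallest closed set $\langle Y\rangle$, its \emph{closure}. It is obtained by repeatedly adding an element $i$ whenever, for some $r\in\R$, this is the only element of $\supp(r)$ not yet present.

\begin{lemma}\label{lm22}
The following statements hold.
\begin{enumerate}[\rm(i)]
\item The $F$-covers are the complements of the flats.
\item If $\R$ is complete and $Y$ is a flat, then the elements of $\R$ supported in $Y$ span all relations supported in $Y$. In particular, $\R$ spans $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) restates the definition of a flat. For (ii), let $B\subseteq Y$ index a basis of the span of the forms indexed by $Y$. The closure $\langle B\rangle$ is a flat between $B$ and $Y$, so it equals $Y$. Each of the $|Y|-|B|$ relations used to reach it involves an element that the earlier ones do not involve. These relations are therefore independent, and $|Y|-|B|$ is the dimension of the space of relations supported in $Y$.
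\end{proof}

\subsection{The Orlik--Terao ideal}

Assume here that the hyperplanes of $\A$ are distinct. For a relation $r=(a_1,\ldots,a_n)$ put
\[
\iota(r)=\sum_{i\in\supp(r)}a_i\prod_{j\in\supp(r)-i}x_j\ \in K[x_1,\ldots,x_n].
\]
For $\R\subseteq F$ let $J(\R)=(\iota(r)\mid r\in\R)$. The \emph{Orlik--Terao ideal} is $I(\A)=J(F)$, and it is prime \cite[Proposition 2.1]{ST}. Given $\Gamma\in\co(\R)$, let $F_\Gamma$ be the span of those $r\in\R$ whose support avoids $\Gamma$, and set $Q_\Gamma=(x_i\mid i\in\Gamma)+J(F_\Gamma)$.

\begin{theorem}[{\cite[Theorem 4.1 and Lemma 4.3]{LM}}]\label{th23}
One has $\sqrt{J(\R)}=\bigcap_{\Gamma\in\co(\R)}Q_\Gamma$. For $r\in F$ and $\Gamma\in\co(\R)$, the polynomial $\iota(r)$ lies in $Q_\Gamma$ if and only if $r\in F_\Gamma$ or $|\Gamma\cap\supp(r)|\geq2$.
\end{theorem}

\subsection{MDS codes}

In the above terms, $\rho(\C)$ is the least size of a spanning set $\R$ of $F$ such that every nonempty $\R$-cover has at least $d$ elements. The code $\C$ is \emph{MDS} if $d=n-k+1$, or equivalently, if any $k$ of the forms $\alpha_i$ are independent. In that case the circuits are the $(k+1)$-subsets of $[n]$, and the flats are $[n]$ and the sets with fewer than $k$ elements.

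\begin{definition}
Let $0\leq t<n$. The \emph{Tur\'an number} $T(n,t+1,t)$ is the least size of a family of $t$-subsets of $[n]$ such that every $(t+1)$-subset contains a member of the family. The \emph{single-exclusion number} $S(n,t)$ is the least size of a family of $t$-subsets such that every set $\Gamma$ with $1\leq|\Gamma|\leq t+1$ has exactly one element outside some member of the family.
\end{definition}

\subsection{Decompositions of hypergraphs}\label{ss24}

Let $k\geq2$. We consider $k$-uniform hypergraphs whose vertex set is divided into two parts, always called $U$ and $W$, and which have no edge inside $U$. The \emph{index} of a vertex set $f$ is the pair $(|f\cap U|,|f\cap W|)$, and its \emph{type} is $|f\cap U|$. Let $\ve_0,\ldots,\ve_{k-1}$ be the standard basis of $\ZZ^k$. For such a hypergraph $G$, the \emph{degree vector} $\deg_G(f)\in\ZZ^k$ has as its $j$-th coordinate the number of edges of type $j$ containing $f$.

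We say that $G$ is \emph{$H$-divisible} if for every vertex set $f$ of $G$, including $f=\emptyset$, the vector $\deg_G(f)$ is an integer combination of vectors $\deg_H(f')$ with $f'$ of the same index as $f$.

\begin{theorem}[Keevash]\label{th25}
Let $H$ have $q$ vertices and edges of each of the types $0,\ldots,k-1$. There is $\eta>0$ such that the following holds for all large $n$. Let $[n]=U\sqcup W$ with $|U|,|W|\geq n/(4q)$. Let $G$ be obtained from the family of all $k$-sets not contained in $U$ by deleting a subfamily in which each $(k-1)$-set lies in at most $\eta n$ members. If $G$ is $H$-divisible, then its edges can be partitioned into copies of $H$ that respect the two parts.
\end{theorem}

This is a special case of \cite[Theorem 3.2]{K1}, which comes from \cite[Theorem 7.8]{K2}. The hypothesis there is that $G$ is dense and \emph{typical}: common neighborhoods of boundedly many $(k-1)$-sets must have about the expected size in each part. This holds for small $\eta$, because such a neighborhood is either empty for reasons of type or misses only $O(\eta n)$ vertices of the part.

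\section{Complete sets of relations and the Schwartz--Vardy conjecture}

In this section $\A$ is arbitrary unless stated otherwise. We show that nothing is gained by using relations of nonminimal support.

\begin{theorem}\label{th31}
Let $r_1,\ldots,r_m$ be nonzero relations forming a complete set. Then there are circuits $C_i\subseteq\supp(r_i)$ such that $\{r_{C_1},\ldots,r_{C_m}\}$ is complete. In particular, $\tau(\A)$ depends only on the matroid of $\A$.
\end{theorem}

The relations will be exchanged one at a time.

\begin{lemma}\label{lm32}
Let $\R\subseteq F$ and $0\neq r\in F$, and suppose that $\R\cup\{r\}$ is complete. Then $\R\cup\{r_C\}$ is complete for some circuit $C\subseteq\supp(r)$.
\end{lemma}

\begin{proof}
Let $\mathcal U=\co(\R)-\co(F)$. We need a circuit in $\supp(r)$ that meets every member of $\mathcal U$ in exactly one element, so we may assume $\mathcal U\neq\emptyset$. Since $\R\cup\{r\}$ is complete, each $\Gamma\in\mathcal U$ meets $\supp(r)$ in a single element $i(\Gamma)$. Fix $\Gamma_0\in\mathcal U$ and choose a circuit $C$ with
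\[
i(\Gamma_0)\in C\subseteq\supp(r).
\]
It suffices to show that $i(\Gamma)\in C$ for all $\Gamma\in\mathcal U$.

Suppose $i(\Gamma)\neq i(\Gamma_0)$. The union $\Gamma\cup\Gamma_0$ is an $\R$-cover, and it meets $\supp(r)$ in the two elements $i(\Gamma)$ and $i(\Gamma_0)$. Hence it is an $(\R\cup\{r\})$-cover. By completeness it is an $F$-cover, so it does not meet $C$ in exactly one element. Its intersection with $C$ contains $i(\Gamma_0)$ and is contained in $\{i(\Gamma),i(\Gamma_0)\}$. Thus $i(\Gamma)\in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th31}]
The first assertion follows from $m$ applications of Lemma \ref{lm32}. By Lemma \ref{lm22}(i), $\tau(\A)$ is then the least size of a family of circuits such that every set which is not the complement of a flat meets one of them in exactly one element. This description involves only the matroid.
\end{proof}

The two conjectures are the case of a uniform matroid.

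\begin{corollary}\label{co33}
Let $\C$ be an MDS code of length $n$ and minimum distance $d\geq2$ over any field. Then
\[
\rho(\C)=\tau(\A)=S(n,d-2).
\]
In particular, $\rho(\C)$ depends only on $n$ and $k$.
\end{corollary}

\begin{proof}
By Lemma \ref{lm22}(i), the nonempty $F$-covers are exactly the sets with at least $n-k+1=d$ elements. So $\R$ is complete if and only if it has no nonempty cover of size less than $d$. A complete set spans $F$ by Lemma \ref{lm22}(ii). Hence $\rho(\C)=\tau(\A)$.

By Theorem \ref{th31}, $\tau(\A)$ is the least size of a family of $(k+1)$-sets such that each $\Gamma$ with $1\leq|\Gamma|\leq d-1$ meets some member in exactly one element. The complements of the members have size $d-2$, and the condition on them is the one defining $S(n,d-2)$.
\end{proof}

For a general arrangement, Theorem \ref{th31} has the following algebraic meaning.

\begin{corollary}\label{co34}
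Suppose the hyperplanes of $\A$ are distinct, and let $\R\subseteq F$. The following conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $\R$ is complete;
\item $\sqrt{J(\R)}=I(\A)$.
\end{enumerate}
Consequently, the least number of polynomials $\iota(r)$ that generate $I(\A)$ up to radical depends only on the matroid of $\A$, and it is attained by circuits.
\end{corollary}

\begin{proof}
Since $I(\A)$ is a prime ideal containing $J(\R)$, Theorem \ref{th23} shows that (ii) holds if and only if $\iota(r)\in Q_\Gamma$ for all $r\in F$ and all $\Gamma\in\co(\R)$.

(i)$\Rightarrow$(ii): Here $\Gamma$ is an $F$-cover. So either $|\Gamma\cap\supp(r)|\geq2$, or $r$ is supported in the flat $[n]-\Gamma$. In the second case $r\in F_\Gamma$ by Lemma \ref{lm22}(ii). In both cases $\iota(r)\in Q_\Gamma$.

(ii)$\Rightarrow$(i): If $|\Gamma\cap\supp(r)|=1$ for some $\Gamma\in\co(\R)$ and $r\in F$, then $r\notin F_\Gamma$, and so $\iota(r)\notin Q_\Gamma$.

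The last assertion now follows from Theorem \ref{th31}.
\end{proof}

\section{Stopping redundancy and Tur\'an numbers}

From now on $\C$ is an MDS code with $2\leq k\leq n-2$. The excluded cases are elementary: $\rho(\C)=n-1$ for $k=1$, and $\rho(\C)=1$ for $k=n-1$.

A \emph{block} is a $(k+1)$-subset of $[n]$, and its \emph{faces} are its $k$-subsets. We identify a family of blocks with the corresponding set of relations $r_C$. Thus the closure of a set is obtained by repeatedly adding a block that has a face in it. Call a set \emph{good} if its closure is $[n]$, and \emph{bad} otherwise. By Corollary \ref{co33}, $\rho(\C)$ is the least size of a family of blocks for which every $k$-set is good.

Put $T=T(n,d-1,d-2)$. Passing to complements, $T$ is the least size of a family of blocks having every $k$-set as a face. In particular,
\begin{equation}\label{eq41}
T\geq\frac1{k+1}\binom nk.
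\end{equation}

\begin{theorem}\label{th41}
For $2\leq k\leq n-2$ one has
\[
T\leq\rho(\C)\leq\Big(1+\frac{2\ln k+4}{k-1}\Big)\,T.
\]
\end{theorem}

The first inequality is from \cite{HS}. For the second we add random blocks to an optimal Tur\'an system and then repair the defects; probabilistic constructions of single-exclusion systems were used earlier in \cite{HSR}. The next lemma gives an estimate that does not depend on $n$.

\begin{lemma}\label{lm42}
Let $m=n-k$ and $a=2\ln k/(k-1)$. Select each block independently with probability $1-e^{-a/m}$. Then a fixed $(k+1)$-set $B$ is bad for the selected family with probability at most $2/(k-1)$.
\end{lemma}

\begin{proof}
We try to build sets $Y_0\subset Y_1\subset\cdots\subset Y_m=[n]$ in the closure of $B$, with $Y_j=Y_{j-1}\cup\{y_j\}$. Let $Y_0$ be a face of $B$ and $Y_1=B$. At step $j$, for $1\leq j\leq m-1$, inspect the blocks consisting of $y_j$, of $k-1$ elements of $Y_{j-1}$, and of one element outside $Y_j$. If none of them is selected, the step fails. Otherwise let $y_{j+1}$ be the smallest element outside $Y_j$ that lies in a selected one.

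A block inspected before step $j$ has at least $k$ elements in $Y_{j-1}$. Hence no block is inspected twice. The number of blocks inspected at step $j$ is
\[
\binom{k-1+j}{j}(m-j)\geq(k-1)j(m-j)\geq\frac{(k-1)m}{2}\min\{j,m-j\}.
\]
Given the earlier steps, step $j$ therefore fails with probability at most $k^{-\min\{j,m-j\}}$. The sum over $j$ is at most $2\sum_{i\geq1}k^{-i}=2/(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th41}]
A good $k$-set is a face of some block of the family, which gives $T\leq\rho(\C)$.

Let $\mathcal B$ be a family of $T$ blocks having every $k$-set as a face. Add to it the random family $\mathcal B'$ of Lemma \ref{lm42}, and let $b$ be the number of members of $\mathcal B$ that are bad for $\mathcal B\cup\mathcal B'$. The expectation of $b$ is at most $2T/(k-1)$. By \eqref{eq41}, that of $|\mathcal B'|$ is at most
\[
\frac am\binom n{k+1}=\frac a{k+1}\binom nk\leq aT.
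\]
So we can fix $\mathcal B'$ with $|\mathcal B'|+2b\leq\frac{2\ln k+4}{k-1}\,T$. It remains to make every $k$-set good with at most $2b$ further blocks. Note that a member of $\mathcal B$ has the same closure as each of its faces.

Suppose first that no $k$-set is good. The quantity $\binom{m+k}k/(k+1)$ increases with $k$, so
\[
b=T\geq\frac{(m+2)(m+1)}6\geq m.
\]
In this case fix a $k$-set and add the $m$ blocks containing it, which makes it good.

Now some $k$-set is good. As long as a bad one exists, there are a good $k$-set $Z$ and a bad $k$-set $Z'$ that differ in one element. Adding the block $Z\cup Z'$ makes $Z'$ good, and hence lowers the number of bad members of $\mathcal B$. This happens at most $b$ times.
\end{proof}

For small $k$ the Tur\'an bound can be improved. For single-exclusion systems the following bound is known \cite{BBM}, and Corollary \ref{co33} transfers it to all parity-check matrices. We include the argument because it dictates the construction in the next section.

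\begin{proposition}\label{pr43}
One has $\rho(\C)\geq\frac{2}{2k+1}\binom nk$.
\end{proposition}

\begin{proof}
Take a family of $\rho(\C)$ blocks for which every $k$-set is good. Let each $k$-set divide a unit weight equally among the members containing it. Since $n\geq k+2$, no member is closed, so each member shares a face with another one. Each member thus receives weight at most $k+\frac12$.
\end{proof}

\section{Codes of fixed dimension}

We now show that the bound of Proposition \ref{pr43} is attained for all large lengths, with no divisibility restriction.

\begin{theorem}\label{th51}
For every $k\geq2$ there is $n_0$ such that every MDS code $\C$ of dimension $k$ and length $n\geq n_0$ satisfies
\[
\rho(\C)=\left\lceil\frac{2}{2k+1}\binom nk\right\rceil.
\]
\end{theorem}

A \emph{diamond} is a pair of distinct blocks $Z\cup\{a\}$ and $Z\cup\{b\}$. We call $Z$ its \emph{core} and $a,b$ its \emph{tips}. A diamond has $k+2$ vertices and $2k+1$ faces. The other $k$-subsets of its vertex set are those containing both tips; we call them \emph{gaps}. Gaps exist because $k\geq2$. The closure of any face contains all vertices of the diamond, and hence all its gaps.

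Up to a small remainder, we must partition the $k$-sets into face sets of diamonds. An arbitrary partition will not do, since it may restrict to a partition on a proper subset of $[n]$, and that subset is then closed. We therefore force closures to move into smaller and smaller subsets. A nested sequence of this sort, called a vortex, is used for another purpose in \cite{GKLO}.

Keep the notation of Section \ref{ss24}. A family of diamonds is \emph{face-disjoint} if no two of them share a face, and we identify it with the hypergraph of its faces. It \emph{leads to $U$} if the closure of each of its faces, with respect to the family itself, contains $k$ elements of $U$.

We use diamonds of the following \emph{kinds}:
\begin{itemize}
\item $X_j$ for $0\leq j\leq k-1$: the core has type $j$ and both tips lie in $W$;
\item $Y_j$ for $0\leq j\leq k-2$: the core has type $j$ and both tips lie in $U$.
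\end{itemize}
None of them has a face inside $U$. With $\ve_{-1}=0$, their degree vectors at the empty set are
\[
\vx_j=2j\,\ve_{j-1}+(2k-2j+1)\,\ve_j\qquad\text{and}\qquad\vy_j=\vx_{j+1}+\ve_{j+1}-\ve_j.
\]
These vectors generate the group of all integer vectors whose coordinate sum is divisible by $2k+1$. The $\vx_j$ alone form a basis of $\mathbb Q^k$, and their integer span contains $\Delta\ZZ^k$, where $\Delta=\prod_{j=0}^{k-1}(2k-2j+1)$.

Let $\vg$ be the vector with coordinates $g_j=\binom kj(k+2)^{k-j}$ for $0\leq j\leq k-1$. Then
\begin{equation}\label{eq51}
\vg=\sum_{j=0}^{k-1}\xi_j\vx_j\qquad\text{with all }\xi_j>0.
\end{equation}
Indeed, $g_j=(2k-2j+1)\xi_j+2(j+1)\xi_{j+1}$, where $\xi_k=0$. So $\xi_{k-1}=g_{k-1}/3$. If $0<\xi_{j+1}\leq g_{j+1}/3$, then
\[
0<2(j+1)\xi_{j+1}\leq\frac{2(k-j)}{3(k+2)}\,g_j<g_j,
\]
and therefore $0<\xi_j\leq g_j/3$.

\begin{lemma}\label{lm52}
There is a finite face-disjoint family $H$ of diamonds, with no face inside $U$, such that:
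\begin{enumerate}[\rm(i)]
\item $H$ leads to $U$;
\item $\deg_H(\emptyset)=L\vg$ for a positive integer $L$;
\item every hypergraph $G$ with no edge inside $U$ and with $\deg_G(\emptyset)\in\ZZ L\vg$ is $H$-divisible.
\end{enumerate}
\end{lemma}

\begin{proof}
We first attach a \emph{tail} to any $k$-set $Z$. Let $j$ be the type of $Z$. If $j=k$, the tail is empty. If $j\leq k-2$, take a diamond of kind $Y_j$ with core $Z$ and two new tips; it has a gap $Z'$ of type $j+2$. If $j=k-1$, choose $a\in Z\cap U$ and new vertices $b\in U$ and $w\in W$. Take the diamond of kind $Y_{k-2}$ with core $(Z-a)\cup\{w\}$ and tips $a,b$; it has $Z$ as a face and has a gap $Z'$ of type $k$. In the last two cases continue with the tail of $Z'$. Both $Z'$ and every face other than $Z$ contain a new vertex. Hence the tail is face-disjoint, and by construction it leads to $U$.

For each kind $\kappa$ fix a diamond $D_\kappa$ and a gap $Z_\kappa$ of it. Let $P_\kappa(m)$ consist of the set $Z_\kappa$, its tail, and $m$ copies of $D_\kappa$ which share $Z_\kappa$ and have two further vertices each of their own. Every face of such a copy contains one of these two vertices. So $P_\kappa(m)$ is face-disjoint and leads to $U$.

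Let $H_0$ be the disjoint union, over all kinds $\kappa$, of $\Delta$ copies of $P_\kappa(0)$ and $\Delta$ copies of $P_\kappa(1)$. If $L$ is a large multiple of $\Delta$, then by \eqref{eq51}
\[
L\vg-\deg_{H_0}(\emptyset)=\sum_jm_j\vx_j
\]
with positive integers $m_j$. For each $j$ replace one copy of $P_{X_j}(0)$ by $P_{X_j}(m_j)$. The resulting family $H$ satisfies (i) and (ii). As $\Delta\geq2$, it still contains a copy of each $P_\kappa(0)$ and each $P_\kappa(1)$.

We turn to (iii). The divisibility condition at the empty set is assumed. It is trivial at sets with at least $k$ elements, because $H$ has edges of all types $0,\ldots,k-1$. So fix an index $(u,w)$ with $1\leq u+w\leq k-1$. Let $\Lambda$ be the group generated by the vectors $\deg_H(f)$ with $f$ of this index. All degree vectors at this index are supported on the interval
\[
E=\{j\mid u\leq j\leq\min\{k-1,k-w\}\}.
\]
It suffices to show that $\Lambda$ contains $\ve_j$ for every $j\in E$.

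First, $\deg_{D_\kappa}(f)\in\Lambda$ for every vertex set $f$ of $D_\kappa$ of index $(u,w)$. To see this, regard $f$ as lying in a copy of $P_\kappa(1)$. If $f\not\subseteq Z_\kappa$, then $\deg_{D_\kappa}(f)=\deg_H(f)$. Otherwise $\deg_{D_\kappa}(f)=\deg_H(f)-\deg_H(f')$, where $f'$ is the corresponding set in a copy of $P_\kappa(0)$.

Let $j,j+1\in E$. The cores of $D_{Y_j}$ and $D_{X_{j+1}}$ both contain a set of index $(u,w)$. At such a set, the degree vector of a diamond is the sum of the contributions of its two blocks minus the contribution of its core. All four blocks have type $j+1$, while the two cores have types $j$ and $j+1$. Subtracting, we obtain $\ve_{j+1}-\ve_j\in\Lambda$.

Finally put $t=k-u-w$. A set of index $(u,w)$ in the core of $D_{X_u}$ lies in $2t+1$ faces. A set of this index that contains exactly one tip lies in $t+1$ faces. Such a set exists in $D_{X_u}$ if $w\geq1$, and in $D_{Y_{u-1}}$ if $w=0$. Since $2t+1$ and $t+1$ are coprime, $\Lambda$ contains a vector with coordinate sum $1$. Together with the differences above, this vector generates all $\ve_j$ with $j\in E$.
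\end{proof}

\begin{lemma}\label{lm53}
For every constant $c$ the following holds for all large $n$. Let $[n]=U\sqcup W$ with $\big||U|-\frac n{k+3}\big|\leq c$. Let $\mathcal F$ be a family of $k$-sets not contained in $U$, such that each $(k-1)$-set lies in at most $c$ members. Let $G_0$ consist of the $k$-sets that are neither contained in $U$ nor members of $\mathcal F$. If $2k+1$ divides $|G_0|$, then $G_0$ is the set of faces of a face-disjoint family of diamonds leading to $U$.
\end{lemma}

\begin{proof}
Let $H$ and $L$ be as in Lemma \ref{lm52}. There are $\binom{|U|}j\binom{|W|}{k-j}$ sets of size $k$ and type $j$, and $|\mathcal F|=O(n^{k-1})$. Hence
\[
\deg_{G_0}(\emptyset)=\lambda L\vg+O(n^{k-1}),\qquad\text{where}\quad\lambda=\left\lfloor\frac{n^k}{(k+3)^k\,k!\,L}\right\rfloor.
\]
For a positive integer $A$ put $\vv=\deg_{G_0}(\emptyset)-(\lambda-An^{k-1})L\vg$. Its coordinate sum is divisible by $2k+1$. Since $\Delta\vy_j$ lies in the integer span of the $\vx_i$, we can write
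\[
\vv=\sum_ja_j\vx_j+\sum_jb_j\vy_j\qquad\text{with }a_j,b_j\in\ZZ\text{ and }0\leq b_j<\Delta.
\]
By \eqref{eq51}, $a_j=AL\xi_jn^{k-1}+O(n^{k-1})$, where the implied constant does not depend on $A$. Fix $A=A(k,c)$ so large that all $a_j$ are positive.

We choose $a_j$ diamonds of kind $X_j$ and $b_j$ diamonds of kind $Y_j$, for all $j$, one after another. At each stage, forbid the $k$-sets that belong to $\mathcal F$ or lie in the vertex set of an earlier diamond. Forbid also the $(k-1)$-sets that lie in the vertex sets of at least $\sqrt n$ earlier diamonds. There are $O(n^{k-1})$ forbidden sets of the first sort and $O(n^{k-3/2})$ of the second. A random $(k+2)$-set of the required index contains a given $i$-set with probability $O(n^{-i})$. So it contains a forbidden set with probability $O(n^{-1/2})$, and the next diamond can be chosen to avoid all forbidden sets.

The chosen diamonds are face-disjoint, and each $(k-1)$-set lies in $O(\sqrt n)$ of their faces. Let $G$ be obtained from $G_0$ by removing these faces. Then $\deg_G(\emptyset)=(\lambda-An^{k-1})L\vg$, so $G$ is $H$-divisible by Lemma \ref{lm52}(iii). As $H$ has at least $k+2$ vertices, Theorem \ref{th25} applies and partitions $G$ into copies of $H$.

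These copies, together with the chosen diamonds, form a face-disjoint family with face set $G_0$. The closure of each edge of $G$ contains $k$ elements of $U$, by Lemma \ref{lm52}(i). A gap of a chosen diamond is not in $\mathcal F$ and is not a face of any chosen diamond. So it is either contained in $U$ or an edge of $G$. Hence the whole family leads to $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th51}]
By Proposition \ref{pr43}, it suffices to construct a family with at most the stated number of blocks for which every $k$-set is good.

\emph{Step 1: nested subsets.} Put $M=k(2k+1)$. If $M$ divides $u$, then $2k+1$ divides $\binom uk=\frac uk\binom{u-1}{k-1}$. Choose $n_1\geq M(k+3)$ such that Lemma \ref{lm53} holds with $c=M$ for all ground sets with at least $n_1$ elements. Let $n$ be large compared with $n_1$.

Set $u_0=n$, and let $u_{i+1}$ be the largest multiple of $M$ not exceeding $u_i/(k+3)$. Stop at the first $s$ with $u_s<n_1$. Then $s\geq1$ and $u_s\geq M$. For $1\leq i\leq s$ put
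\[
V_i=\{(k+3)j\mid1\leq j\leq u_i\},
\]
so that $[n]\supset V_1\supset\cdots\supset V_s$. Any $k+2$ consecutive integers include at most one element of $V_1$.

\emph{Step 2: chains.} A sequence $v_1,\ldots,v_{k+2t}$ of distinct vertices defines a \emph{chain} of $t$ diamonds. For $0\leq i<t$, the $i$-th diamond has core $\{v_{2i+1},\ldots,v_{2i+k}\}$ and tips $v_{2i+k+1},v_{2i+k+2}$. The core of each diamond after the first is a gap of its predecessor. Thus a chain is face-disjoint, and its last $k$ vertices do not form a face. The closure of the first $k$ vertices contains the whole sequence, and the closure of any face contains the last $k$ vertices.

The \emph{spine} is the chain on $1,2,\ldots,n'$, where $n'\in\{n-1,n\}$ and $n'\equiv k\pmod2$. Let $Z_0$ and $Z_1$ be the sets of its first and last $k$ vertices. No face of the spine is contained in $V_1$.

Reserve $(k+2)\big(\binom{u_s}k+1\big)$ integers in $[n]-V_1$, at distance more than $k+1$ from one another and from $V_s\cup Z_0\cup Z_1$. This is possible because $u_s<n_1$ and $n$ is large. For each $k$-subset $Z$ of $V_s$ form a \emph{connector}: the chain on the sequence that lists $Z$, then $k+2$ reserved vertices used for no other purpose, then $Z_0$. Every face of this connector other than $Z$ contains one of its reserved vertices. Such a face is not contained in $V_1$ and does not belong to another connector. It has two elements at distance more than $k+1$, so it is not a face of the spine and differs from $Z_1$. Hence the spine and the connectors form a face-disjoint family.

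\emph{Step 3: the remainder.} Let $\ell$ be the remainder of $\binom nk$ modulo $2k+1$. Let $D$ be a diamond on the last $k+2$ reserved vertices. Keep none of its blocks if $\ell=0$, one if $1\leq\ell\leq k$, and both if $\ell>k$. In each case $\lceil2\ell/(2k+1)\rceil$ blocks are kept. \emph{Mark} $\ell$ of their faces. If $\ell>0$, at least one face of the kept blocks remains unmarked, and it lies in the closure of every marked face.

\emph{Step 4: completion.} Let $\mathcal F$ consist of the marked faces and of all faces of the spine and the connectors, except the $k$-subsets of $V_s$. No member of $\mathcal F$ is contained in $V_1$. The number of members containing a given $(k-1)$-set is bounded in terms of $k$ and $n_1$. Moreover,
\[
|\mathcal F|\equiv\ell-\binom{u_s}k\equiv\binom nk-\binom{u_1}k\pmod{2k+1}.
\]
So Lemma \ref{lm53} applies to $[n]$ with $U=V_1$ and this family $\mathcal F$. For $1\leq i<s$ it also applies to the ground set $V_i$, with $U=V_{i+1}$ and the empty family.

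Take the diamonds produced by these applications, the spine, and the connectors. Each unmarked $k$-set is a face of exactly one of these diamonds, and no marked one is. Adding the kept blocks of $D$, we obtain a family of at most
\[
\frac2{2k+1}\left(\binom nk-\ell\right)+\left\lceil\frac{2\ell}{2k+1}\right\rceil=\left\lceil\frac2{2k+1}\binom nk\right\rceil
\]
blocks.

\emph{Step 5: every $k$-set is good.} The closure of $Z_0$ contains $[n-1]$ because of the spine. It also contains $n$, since $n$ lies in some block. So $Z_0$ is good. Hence every face of a connector is good, and in particular so is every $k$-subset of $V_s$. The families from Lemma \ref{lm53} lead to the next smaller subset. By descending induction on $i$, every $k$-subset of $V_i$ is therefore good, and then so is every $k$-set outside $\mathcal F$. The sets outside $\mathcal F$ include $Z_1$ and the unmarked faces of $D$. It follows that the faces of the spine and the marked faces are good as well.
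\end{proof}

Combining Theorems \ref{th41} and \ref{th51}, we obtain a formula that needs no assumption on the growth of $k$ or $d$.

\begin{corollary}\label{co54}
As $n\to\infty$, uniformly over all MDS codes $\C$ of length $n$ and dimension $2\leq k\leq n-2$,
\[
\rho(\C)=(1+o(1))\,\frac{2k+2}{2k+1}\,T(n,d-1,d-2).
\]
\end{corollary}

\begin{proof}
Let $\varepsilon>0$. By Theorem \ref{th41} there is $k_0$ such that the ratio of $\rho(\C)$ to $\frac{2k+2}{2k+1}T$ is within $\varepsilon$ of $1$ whenever $k\geq k_0$. For each of the finitely many remaining $k$, R\"odl's theorem \cite{R} states that $T=(1+o(1))\binom nk/(k+1)$, and Theorem \ref{th51} gives the assertion.
\end{proof}

Thus the Tur\'an bound of \cite{HS} is not even asymptotically sharp when $k$ is fixed. In this range the Schwartz--Vardy conjecture could not have been reached by closing the gap between the Tur\'an number and the single-exclusion number. When $d$ is fixed, on the other hand, the two numbers are asymptotically equal. Han and Siegel \cite{HS} showed that they coincide for $d=3$, and for $d=4$ when $n\geq6$. Our methods do not decide whether this persists for every $d$.

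\begin{question}\label{qu55}
Let $d\geq3$ be fixed. Does every sufficiently long MDS code of minimum distance $d$ have stopping redundancy exactly $T(n,d-1,d-2)$?
\end{question}

\end{document}
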